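# Partial-dual genus polynomials with few terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** The ribbon graphs, and more generally the delta-matroids, whose partial-dual genus polynomial has one term are known. We prove structure theorems for every number $k$ of terms. First, the distance from an arbitrary delta-matroid to the one-term family always lies between $(k-1)/4$ and $24(k-1)$. We then describe the signed intersection graphs that occur. Up to partial duality, a bouquet has boundedly many terms exactly when its intersection matrix is a bounded-rank perturbation of a direct sum of odd complete graphs and one unitriangular matrix. The triangular block is needed already for two terms.

**Keywords:** Ribbon graph, partial-dual genus polynomial, bouquet, signed intersection graph, delta-matroid, stability.

## 1. Introduction

Chmutov [5] defined the partial dual $G^A$ of a ribbon graph $G$ with respect to a set $A$ of edges. Gross, Mansour and Tucker [10] recorded the Euler genera of all partial duals in the *partial-dual Euler genus polynomial*
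$$ {}^{\partial}\varepsilon_G(z)=\sum_{A\subseteq E(G)}z^{\varepsilon(G^A)}. $$
They conjectured that for orientable $G$ it is never a non-constant monomial.

Let $B_t$ be the bouquet with signed rotation $(1,\dots,t,1,\dots,t)$, and let $B_{\overline 1}$ be a single twisted loop. Yan and Jin [13] found that $B_3,B_5,\dots$ are counterexamples, and then determined all one-term bouquets.

**Theorem 1** [14]. *A non-empty bouquet has a one-term polynomial if and only if it is a ribbon-join of bouquets from $\{B_{\overline1},B_1,B_3,B_5,\dots\}$.*

The orientable case is also due to Chmutov and Vignes-Tourneret [6]. Yan and Jin extended the polynomial to delta-matroids [15] and Theorem 1 to binary delta-matroids [16]. Yuschak [17] showed that there are no non-binary examples. More recent work concerns the degree [11], gaps between the exponents [18] and their parity [8]. We know of no earlier structure theorem for a given number $k\ge2$ of terms. The case $k=2$ was raised in [14].

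This paper has two purposes. The first is to extend Theorem 1 to all $k$ and all delta-matroids. We show that $k-1$ equals, up to absolute constant factors, the distance to the one-term family. For $k=1$ this gives the classifications of [14, 16, 17], which our proof does not use. The second purpose is to give a normal form for the signed intersection graph of a bouquet with few terms, orientable or not.

Section 2 collects facts on distance functions, and Section 3 proves the first main theorem. Section 4 describes the bouquets all of whose spanning subgraphs have few boundary components. Section 5 proves the second main theorem. Section 6 lists what remains open.

## 2. Delta-matroids and distance functions

A *delta-matroid* $D=(E,\mathcal F)$ is a finite set $E$ with a non-empty family of *feasible* subsets satisfying the exchange axiom: if $F,F'\in\mathcal F$ and $e\in F\triangle F'$, then $F\triangle\{e,f\}\in\mathcal F$ for some $f\in F\triangle F'$, possibly $f=e$.

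The *twist* $D*A$ has feasible sets $F\triangle A$. The *width* $w(D)$ is the difference between the largest and smallest sizes of feasible sets. The *twist polynomial* is $\sum_A z^{w(D*A)}$ [15]. Its *span* is the difference between its largest and smallest exponents.

For $A,X\subseteq E$ put
$$ d_D(A\mid X)=\min_{F\in\mathcal F}|(A\triangle F)\cap X|,\qquad d_D(A)=d_D(A\mid E). $$
The first quantity depends only on $A\cap X$. With $A^c=E\setminus A$, we have
$$ w(D*A)=|E|-d_D(A)-d_D(A^c). $$
Changing one element of $A$ changes this by at most $2$. So a twist polynomial with $k$ terms and span $s$ satisfies
$$ k-1\le s\le 2(k-1). \tag{1} $$

The spanning quasi-trees of a connected ribbon graph $G$ form a delta-matroid $D(G)$. It satisfies $D(G^A)=D(G)*A$, $w(D(G))=\varepsilon(G)$ and $d_{D(G)}(A)=v(G^A)-1$ [7]. In particular its twist polynomial is ${}^{\partial}\varepsilon_G$.

The *intersection matrix* $C$ of a bouquet $B$ is the adjacency matrix over $\mathbb F_2$ of its signed intersection graph, with diagonal entry $1$ at the twisted loops. Let $n(A)$ be the nullity of the principal submatrix $C[A]$. Then $d_{D(B)}(A)=n(A)$, and the sub-bouquet with edge set $A$ has $n(A)+1$ boundary components [3, 7].

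**Lemma 2** [1, 2]. *For each $A$, the inclusion-minimal sets among the sets $A\triangle F$, $F\in\mathcal F$, all have size $d_D(A)$ and are the bases of a matroid $M_D(A)$.*

If $r$ is the rank function of $M_D(A)$, it follows that
$$ d_D(A\mid X)=d_D(A)-r(E\setminus X). $$
Hence $d=d_D$ is non-decreasing and supermodular in $X$. That is, for $X\subseteq X'$ and $Y$ disjoint from $X'$,
$$ d(A\mid X'\cup Y)-d(A\mid X')\ \ge\ d(A\mid X\cup Y)-d(A\mid X). \tag{2} $$

**Lemma 3.**

(a) *If $d(A\mid X)>d(A\mid X-e)$, then $d(A\triangle\{e\})=d(A)-1$.*

(b) *Let $S\subseteq X$ with $d(S\mid X)=0$, and let $Y$ be disjoint from $X$. Then $T\mapsto d(S\cup T\mid X\cup Y)$, for $T\subseteq Y$, is the distance function of a delta-matroid on $Y$.*

*Proof.* (a) By (2), $d(A)>d(A\mid E-e)=\min\{d(A),d(A\triangle\{e\})\}$.

(b) The exchange axiom passes to the traces of a delta-matroid on a subset, and to the feasible sets with a prescribed trace. So $\{F\cap Y: F\in\mathcal F,\ F\cap X=S\}$ is a delta-matroid. Apply Lemma 2 to the traces on $X\cup Y$. Some trace differs from $S\cup T$ only inside $Y$, so some nearest trace does too. ∎

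**Lemma 4.** *Let $D_1,D_2$ be delta-matroids on $Y$ whose distance functions sum to $1$ everywhere. Suppose that $\emptyset$ is feasible in $D_1$ and every singleton is feasible in $D_2$. Then $D_1$ consists of the even sets and $D_2$ of the odd sets.*

*Proof.* Each set is feasible in exactly one of the two and has distance $1$ from the other. Let $T$ be a smallest counterexample, so $|T|\ge2$. Say $T$ is feasible in $D_\ell$. Then so is every $T-u$ with $u\in T$, whereas $T-u-v$ is feasible in $D_{3-\ell}$ for distinct $u,v\in T$.

Since $T$ has distance $1$ from $D_{3-\ell}$, some $T+y$ with $y\notin T$ is feasible in $D_{3-\ell}$. Exchanging $y$ from $T+y$ towards $T-u-v$ makes one of $T$, $T-u$, $T-v$ feasible in $D_{3-\ell}$, a contradiction. ∎

## 3. First Main Theorem

A *parity delta-matroid* is given by disjoint sets $U_1,\dots,U_q\subseteq E$ of odd size, not necessarily covering $E$, and a prescribed parity for each. A set is feasible if it meets every $U_i$ with the prescribed parity. Every twist has width $|E|-q$, so the twist polynomial has one term. These are the delta-matroids of the partial duals of the bouquets in Theorem 1.

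Define
$$ h(D)=\min_{P}\ \max_{A\subseteq E}|d_D(A)-d_P(A)|, $$
where $P$ runs over the parity delta-matroids on $E$. The inner maximum is the Hausdorff distance between the two families of feasible sets.

**Theorem 5.** *Let $D$ be a delta-matroid whose twist polynomial has $k$ terms and span $s$. Then $s/4\le h(D)\le 12s$. Consequently*
$$ \frac{k-1}{4}\le h(D)\le 24(k-1). $$

Both bounds are linear, so each is best possible up to its constant. For ribbon graphs the theorem reads as follows.

**Corollary 6.** *Let $G$ be a connected ribbon graph such that ${}^{\partial}\varepsilon_G$ has $k$ terms. There is a connected ribbon graph $H$ on the same edge set, with a one-term polynomial, such that*
$$ |v(G^A)-v(H^A)|\le 24(k-1)\quad\text{for all }A. $$
*Conversely, if such an $H$ exists with bound $h$, then $k\le 4h+1$.*

We first fix notation. Put $D_1=D$ and $D_2=D*E$, with distance functions $d_1,d_2$. Thus $d_2(A\mid X)=d_1(A^c\mid X)$. Put $\varphi=d_1+d_2$ and $c=\min_A\varphi(A)$, so that
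$$ c\le\varphi(A)\le c+s\quad\text{for all }A. $$

Suppose $\varphi(A)=c$, and let $F$ be a feasible set of $D$ nearest to $A$. Then $d_1(F)=0$ and $d_2(F)\le d_2(A)+d_1(A)=c$; this observation is in [11]. Twisting changes neither $s$ nor $h(D)$. After twisting by $F$ we may therefore assume
$$ d_1(\emptyset)=0,\qquad d_2(\emptyset)=c. \tag{3} $$

Let $M=M_{D_2}(\emptyset)$, a matroid of rank $c$. Let $U_1,\dots,U_m$ be the parallel classes of its non-loops, and write $U_J=\bigcup_{i\in J}U_i$. Most of these classes will turn out to be the required odd sets. They play a role similar to the odd components in the min–max formula for linear delta-matroid parity [9].

**Lemma 7.** *No non-empty feasible set of $D$ is independent in $M$. Moreover $c\le m\le c+s$.*

*Proof.* If $I$ is independent, then $d_2(I)\le c-|I|$, so $d_1(I)\ge|I|$. This proves the first statement.

Clearly $m\ge c$. Let $T$ contain one element of each class. If $T$ contained a non-empty feasible set of $D$, exchange from $\emptyset$ would give one of size at most $2$. That set would be independent in $M$, which is impossible. Lemma 2 now gives $m=d_1(T)\le c+s$. ∎

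**Lemma 8.** *For every $\mathcal J\subseteq\{1,\dots,m\}$ there are $J\subseteq\mathcal J$ and $S\subseteq U_J$ with $|J|\le m-c+2s$ and $\varphi(S\mid U_J)=0$, such that the following hold for each $i\in\mathcal J\setminus J$.*

(a) *$\varphi(S\cup T\mid U_J\cup U_i)\ge1$ for all $T\subseteq U_i$.*

(b) *Suppose equality holds in* (a) *for all $T$. Then the pair $(d_1,d_2)$, evaluated at $(S\cup T\mid U_J\cup U_i)$, is $(1,0)$ for odd $|T|$ and $(0,1)$ for even $|T|$.*

*Proof.* Choose a maximal $J_0\subseteq\mathcal J$ such that $E\setminus U_{J_0}$ spans $M$. Then $|J_0|\le m-c$ and $\varphi(\emptyset\mid U_{J_0})=0$.

Let $i\in\mathcal J\setminus J_0$, $u\in U_i$ and $Z=U_{J_0}\cup U_i$. The set $E\setminus Z$ does not span $M$, but it does once $u$ is added. So $d_2(\emptyset\mid Z)>d_2(\emptyset\mid Z-u)$. By (2),
$$ d_2(A\mid X)>d_2(A\mid X-u)\quad\text{whenever }A\cap Z=\emptyset\text{ and }X\supseteq Z. \tag{4} $$

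Start with $X_0=U_{J_0}$ and $S_0=\emptyset$. At step $j$, look for an unused $i\in\mathcal J\setminus J_0$ and a set $T\subseteq U_i$ with
$$\varphi(S_{j-1}\cup T\mid X_{j-1}\cup U_i)=0.$$
If they exist, take $T$ minimal and put $X_j=X_{j-1}\cup U_i$ and $S_j=S_{j-1}\cup T$.

By (4), $T\neq\emptyset$. Choose $a_j\in T$. By minimality, there is $\ell\in\{1,2\}$ with
$$ d_\ell(S_j-a_j\mid X_j)>0=d_\ell(S_j-a_j\mid X_j-a_j). \tag{5} $$
Put $a_j$ into a set $I_\ell$ for one such $\ell$.

Suppose the process stops after $t$ steps. Define $J$ and $S$ by $U_J=X_t$ and $S=S_t$. Then (a) holds.

To bound $t$, fix $\ell$ and take a feasible set $F$ of $D_{3-\ell}$ with $F\cap X_t=S_t$. Remove the elements $a_j\in I_\ell$ from $F$ in order of decreasing $j$. Just after $a_j$ is removed, the current set meets $X_j$ in $S_j-a_j$. By (5) and Lemma 3(a), that removal raised $d_\ell$ by $1$. Hence
$$ c+s\ge d_\ell(F\setminus I_\ell)=d_\ell(F)+|I_\ell|=\varphi(F)+|I_\ell|\ge c+|I_\ell|. $$
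So $t=|I_1|+|I_2|\le2s$, as required.

For (b), Lemma 3(b) gives two delta-matroids on $U_i$ whose distance functions sum to $1$. By (4),
$$d_2(S\mid U_J\cup U_i)=1\quad\text{and}\quad d_2(S\mid (U_J\cup U_i)-u)=0\quad\text{for each }u\in U_i.$$
So $\emptyset$ is feasible in the first delta-matroid, and each singleton is feasible in the second. Apply Lemma 4. ∎

Lemma 8 gives parity constraints only after the trace $S$ on $U_J$ has been prescribed. To remove this condition we use the lemma twice, on disjoint sets.

**Proof of Theorem 5.** Suppose $|d_D-d_P|\le h$ for a parity delta-matroid $P$ with $q$ sets. Then $|\varphi-q|\le 2h$, so $s\le4h$.

For the upper bound, apply Lemma 8 to $\{1,\dots,m\}$ to obtain $(J,S)$. Apply it again to $\{1,\dots,m\}\setminus J$ to obtain $(J',S')$. Put $X=U_J\cup U_{J'}$ and $Q=S\cup S'$. The number $m'$ of remaining classes is at least $m-2(m-c+2s)$. So by Lemma 7,
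$$ \Delta:=c+s-m'\le 6s. $$

Call a remaining class $U_i$ *bad* if some $T_i\subseteq U_i$ satisfies
$$\varphi(Q\cup T_i\mid X\cup U_i)-\varphi(Q\mid X)\ge2,$$
and *good* otherwise. Suppose there are $b$ bad classes and $q=m'-b$ good ones. Let $Y$ be the union of the good classes. By (2), each good class satisfies the hypothesis of Lemma 8(b) for both $(J,S)$ and $(J',S')$.

**Claim 1.** Every good class $U_i$ has odd size.

Suppose $|U_i|$ is even. Put $S''=U_{J'}\setminus S'$, so that $d_1(S''\mid U_{J'})=d_2(S'\mid U_{J'})=0$. Let $T\subseteq U_i$. If $|T|$ is odd, then $d_1(S\cup T\mid U_J\cup U_i)=1$. If $|T|$ is even, then
$$ d_1(S''\cup T\mid U_{J'}\cup U_i)=d_2(S'\cup(U_i\setminus T)\mid U_{J'}\cup U_i)=1. $$
In both cases (2) gives
$$d_1(S\cup S''\cup T\mid X\cup U_i)>d_1(S\cup S''\mid X).$$
But this fails for $T=F\cap U_i$, where $F$ is a feasible set attaining the right-hand side. The claim follows.

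For $A\subseteq E$, let $\pi_1(A)$ and $\pi_2(A)$ be the numbers of good classes that meet $A$ in an odd and in an even number of elements, respectively.

**Claim 2.** $d_\ell(A)\ge\pi_\ell(A)-\Delta+b$ for $\ell=1,2$.

Let $\hat A$ be the union of $Q$, $A\cap Y$ and the sets $T_i$ of the bad classes. Adding the good classes one at a time, Lemma 8(b) and (2) give
$$ d_\ell(\hat A\mid U_J\cup Y)\ge\pi_\ell(A),\qquad d_\ell(\hat A\mid U_{J'}\cup Y)\ge\pi_\ell(A). \tag{6} $$
Adding the bad classes one at a time gives
$$c+s\ge\varphi(\hat A)\ge\varphi(\hat A\mid X\cup Y)+2b.$$
Combining this with (6) for $3-\ell$, we get
$$ d_\ell(\hat A\mid X\cup Y)\le c+s-2b-\pi_{3-\ell}(A)=\pi_\ell(A)+\Delta-b. $$
The two sets in (6) have intersection $Y$ and union $X\cup Y$. So supermodularity yields
$$ d_\ell(A)\ge d_\ell(\hat A\mid Y)\ge2\pi_\ell(A)-d_\ell(\hat A\mid X\cup Y)\ge\pi_\ell(A)-\Delta+b. $$
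This proves the claim.

By Claim 2 with $\ell=2$,
$$d_1(A)\le c+s-d_2(A)\le\pi_1(A)+2\Delta.$$
Therefore $-6s\le d_D(A)-\pi_1(A)\le12s$ for all $A$. By Claim 1, $\pi_1$ is the distance function of a parity delta-matroid. The bounds in terms of $k$ follow from (1). ∎

## 4. Bouquets with few boundary components

Theorem 5 does not describe the edges outside the odd sets. This section provides that description for bouquets. A bouquet is *prime* if its intersection graph is connected. A matrix is *unitriangular* if, for some ordering of its index set, it is lower triangular with all diagonal entries $1$.

**Theorem 9.** *For every $\nu$ there is $\beta(\nu)$ with the following property. Let $B$ be a prime bouquet all of whose sub-bouquets have at most $\nu$ boundary components. Then its intersection matrix is $L+R$, with $L$ unitriangular and $\operatorname{rank}R\le\beta(\nu)$.*

This is a statement of Erdős–Pósa type. For orientable $B$, the bound on braiding sets proved below also follows from the theorem of Reed, Robertson, Seymour and Thomas on directed circuits [12]. Low-rank perturbations play a similar role for vertex-minors in [4]. Our proof is direct and allows twisted loops.

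### 4.1. Circuits and braiding sets

View $B$ as a chord diagram on a circle $O$. A *gap* is an arc between consecutive chord ends.

A *walk* moves along $O$. At a chord end it either passes or jumps to the other end. After a jump it keeps its sense of rotation if the chord is untwisted, and reverses it otherwise. A *circuit* is a closed walk that uses no gap twice.

Passing and jumping give two different pairings of the four gap ends at a chord, and two disjoint pairs belong to the same pairing. Hence gap-disjoint circuits are boundary components of a single sub-bouquet. So **there are at most $\nu$ gap-disjoint circuits**.

Suppose some disjoint arcs of $O$ have been directed; call them *strands*. A chord with both ends on strands is *level* if a walk that arrives forwards and jumps continues forwards. Otherwise it is *reversing*.

Let $X\subset O$ be a non-empty finite set containing no chord end. It is a *braiding set* if the arcs of $O\setminus X$ can be directed, and the chords linearly ordered, so that:

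- every chord is level;
- along each arc, the chords are met in strictly increasing order.

Taking one point in each gap gives a braiding set.

**Lemma 10.** *If $X$ is a braiding set, then $C=L+R$ with $L$ unitriangular and $\operatorname{rank}R\le|X|$.*

*Proof.* Fix a base point of $O$. For a point $x$ that is not a chord end, let $g(x)\in\mathbb F_2^E$ count, for each chord, its ends between the base point and $x$.

Let $x,y$ lie just before the two ends of a chord $e$ on their strands. Since $e$ is level, an arc from $x$ to $y$ contains an odd number of ends of $e$ exactly when $e$ is untwisted. So $g(x)+g(y)$ is row $e$ of $C+\mathrm{Id}$.

Each of $g(x)$ and $g(y)$ is a vector $g(z)$ with $z\in X$, plus unit vectors of chords preceding $e$. Put the terms $g(z)$ into $R$ and the other terms of $C$ into $L$. ∎

### 4.2. Proof of Theorem 9

We may assume that $B$ has at least two edges. Let $X$ be a smallest braiding set. By Lemma 10 it suffices to bound $|X|$.

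A *$(j,q)$-system* consists of disjoint strands $P_1,\dots,P_j$ and a tree on $\{1,\dots,j\}$. Each strand is divided into $q$ consecutive segments, whose endpoints are not chord ends. The $t$-th segments together form *window* $t$. We require that every window contains

- a point of $X$ on $P_1$;
- for each tree edge $ii'$, both ends of a level chord joining $P_i$ to $P_{i'}$.

A *range* is a union of consecutive windows.

By jumping at one tree chord per window, a forward walk can get from any strand to any other within $j$ windows. Every permutation is a product of at most $j^2$ transpositions along tree edges. So within $j^2$ windows, $j$ disjoint forward walks can realize any permutation of the strands.

**Claim 1.** There is no $(j,j^2)$-system with $j=2\nu+1$.

The $j$ arcs of $O$ outside the strands pair up the initial and terminal points of the strands. There are as many initial–initial pairs as terminal–terminal pairs. Choose the permutation so that each mixed pair is closed up by one walk, and each initial–initial pair is closed up with a terminal–terminal pair by two walks. This gives at least $j/2>\nu$ gap-disjoint circuits, which is impossible.

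Call a range *active* if it contains a circuit or both ends of a reversing chord.

**Claim 2.** A system with $j$ strands has at most $N=N(j,\nu)$ pairwise disjoint active ranges.

At most $\nu$ of the ranges contain circuits.

Next take two reversing chords, in disjoint ranges, that join the same two distinct strands. They give a circuit running forwards along one strand and backwards along the other. Pairing consecutive chords shows that each pair of strands accounts for at most $2\nu+1$ ranges.

In the remaining ranges choose reversing chords $x_1,x_2,\dots$, each with both ends on one strand. These chords are twisted and span pairwise disjoint arcs. Since $B$ is prime, each $x_a$ is interlaced with a chord $y_a$. The chord $y_a$ is none of the $x_{a'}$, and it is interlaced with at most one other $x_{a'}$. A digraph with out-degrees at most $1$ is $3$-colourable. So, keeping a third of the indices, we may assume that $y_a$ is interlaced with $x_{a'}$ only for $a'=a$.

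By Ramsey's theorem, pass to a set $Y$ of the chords $y_a$ such that $C[Y]$ has constant diagonal entries and constant off-diagonal entries. The principal submatrix on $Y$ and the corresponding chords $x_a$ has the same nullity as $C[Y]+\mathrm{Id}$. One of $C[Y]$ and $C[Y]+\mathrm{Id}$ has all entries equal, and so has nullity at least $|Y|-1$. Thus $|Y|\le\nu$, which bounds the number of the $x_a$ and proves the claim.

Call a chord *short* if both its ends lie in the system, in windows whose indices differ by at most $j$. Otherwise call it *long*.

**Claim 3.** Every range of $6j+3$ windows is active or contains an end of a long chord.

Suppose not, and number these windows $1,\dots,6j+3$. Choose points $p,p'$ on $P_1$, not chord ends, in windows $2j+1$ and $4j+3$. At least $2j+1$ points of $X$ lie between them.

Form a digraph $\Gamma$ whose vertices are $p$, $p'$ and the chords with both ends in the range. All these chords are level. The edges of $\Gamma$ join consecutive such points along each strand. A directed cycle would be a circuit in the range, so $\Gamma$ is acyclic.

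Let $Z$ be the set of vertices on directed paths from $p$ to $p'$. From any point in the first $j$ windows a forward walk reaches $p$. From $p'$ a forward walk reaches any point in the last $j$ windows. Since $\Gamma$ is acyclic, all points of $Z$ lie in windows $j+1,\dots,5j+3$. Every chord with an end in these windows is short, and is therefore a vertex of $\Gamma$. Hence any chord with an end between two points of $Z$ on a strand belongs to $Z$.

So there are at most $j$ disjoint arcs, one on each strand meeting $Z$, whose union contains $p$, $p'$ and both ends of each chord in $Z$, but no other chord end. Replace the points of $X$ in these arcs by the endpoints of the arcs.

The result is again a braiding set. Inside the arcs, use the directions of the strands and a topological order of $\Gamma$. Outside them, keep the old directions and order. We have removed at least $2j+1$ points and added at most $2j$, contrary to the choice of $X$.

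**Claim 4.** For all $j,q$ there is $q'=q'(j,q,\nu)$ such that a $(j,q')$-system yields a $(j+1,q)$-system.

Here "many" means a number that tends to infinity with $q'$, for fixed $j$ and $\nu$. By Claims 2 and 3 there are many distinct long chords with designated *first ends* in different windows. We seek a range $\mathcal R$ such that many of them have their first end inside $\mathcal R$ and their second end outside it.

If half of the second ends lie outside the system, take the whole system. Otherwise consider the ranges spanned by the chosen chords that have both ends in the system. Each of these ranges is active. For a reversing chord this holds by definition. For a level chord, at least $j$ windows lie between its ends, so a forward walk from the earlier end to the later one closes up to a circuit.

By Claim 2, no $N+1$ of these ranges are pairwise disjoint. As they are intervals of windows, some $N$ windows meet them all. Hence some window $t$ lies in many of them. Many of the corresponding first ends lie strictly on one side of $t$, and we take the windows on that side as $\mathcal R$.

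Restrict the system to $\mathcal R$. By the pigeonhole principle and the Erdős–Szekeres theorem, we may keep many chords such that:

- their first ends lie on one strand $P_i$;
- they are all twisted or all untwisted;
- their second ends lie, in monotone order, in one of the $j$ arcs outside the strands.

Let $P_{j+1}$ be a subarc of that arc containing the second ends. Direct it so that they appear in the same order as the first ends. The chords are now all level or all reversing. In the latter case consecutive pairs would give many gap-disjoint circuits, so they are level.

Merge windows so that each contains exactly one first end, and divide $P_{j+1}$ correspondingly. Adding the edge $\{i,j+1\}$ to the tree proves the claim.

Finally, if $|X|>q$ then a $(1,q)$-system exists. For $q$ large in terms of $\nu$, applying Claim 4 a total of $2\nu$ times contradicts Claim 1. So $|X|$ is bounded in terms of $\nu$. ∎

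## 5. Second Main Theorem

### 5.1. Extremal bouquets and our result

Call a bouquet $B$ *extremal* if $\varepsilon(B)$ is the degree of ${}^{\partial}\varepsilon_B$. This is condition (3) for $D(B)$. So every connected ribbon graph has an extremal bouquet among its partial duals.

**Theorem 11.** *There is a function $\rho$, with $\rho(0)=0$, such that the following holds. Let $B$ be an extremal bouquet whose polynomial has span $s$. Then its intersection matrix is*
$$ C=(K\oplus L)+R, $$
*where $K$ is the adjacency matrix of a disjoint union of complete graphs of odd order, $L$ is unitriangular, and $\operatorname{rank}R\le\rho(s)$.*

*Conversely, for any bouquet whose intersection matrix has this form, the span is at most $4\operatorname{rank}R$.*

By (1), this characterizes the classes of connected ribbon graphs with boundedly many terms. For $s=0$ the matrix $L$ is symmetric, hence the identity, and we recover Theorem 1.

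### 5.2. Separating the complete graphs

The first step has linear bounds.

**Lemma 12.** *Let $B$ be an extremal bouquet whose polynomial has span $s$. Then $E(B)$ has a partition $U\cup W$ such that:*

(a) *$U$ induces a disjoint union of positive complete graphs of odd order;*

(b) *$\operatorname{rank}C[W,U]\le s$;*

(c) *$n(A)\le5s$ for all $A\subseteq W$.*

*Proof.* Use the notation of Section 3, so that $\varphi(A)=n(A)+n(A^c)$. Let $U_0$ be the set of loops of $M$.

Since $C$ is symmetric, a set $F$ of size $\operatorname{rank}C$ has $C[F]$ nonsingular exactly when its columns form a basis of the column space. So $M$ is the dual of the column matroid of $C$. Consequently the vectors of $\ker C$ vanish on $U_0$, are constant on each $U_i$, and take arbitrary values on any independent set of $M$.

By Lemma 7, all vertices in $U_1,\dots,U_m$ are positive, and no edge joins two different classes. Some kernel vector equals $1$ on $U_i$, so all degrees in the graph induced on $U_i$ are even. If that graph is complete, its order is therefore odd.

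Choose one vertex from each complete class and two non-adjacent vertices from each other class. They index a zero principal submatrix, whose order is at most $c+s$. So at most $c+s-m\le s$ classes are not complete.

Let $I$ be maximal among the independent sets of $M$ for which the columns of $C[U_0,I]$ are linearly independent. We show that $|I|\le s$.

Choose $X\subseteq U_0$ with $C[X,I]$ square and nonsingular. Since $C[I]=0$, the matrix $C[I\cup X]$ is nonsingular. Hence $V=\ker C[(I\cup X)^c]$ has dimension at least $c$.

Extend $y\in V$ by zeros. Then $Cy$ is supported on $I\cup X$ and is orthogonal to $\ker C$, so it vanishes on $I$. Thus both $V$ and $\ker C$ lie in $\ker C[X^c]$. The first vanishes on $I$, while the second takes all values on $I$. Therefore
$$c+|I|\le n(X^c)\le c+s.$$

Let $U$ be the union of the complete classes not spanned by $I$ in $M$, and let $W=U^c$. The number $p$ of these classes satisfies $p\ge c-|I|-s\ge c-2s$, and (a) holds.

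By the maximality of $I$, each column of $C[U_0,U]$ lies in the span of the columns of $C[U_0,I]$. The other rows of $C[W,U]$ are zero. This proves (b).

Finally, let $T$ contain one vertex from each of the $p$ classes, and let $A\subseteq W$. By (b), $\operatorname{rank}C[A\cup T]\le\operatorname{rank}C[A]+2s$. So
$$ n(A)+p-2s\le n(A\cup T)\le c+s, $$
which gives (c). ∎

**Proof of Theorem 11.** Take the partition from Lemma 12 and put $K=C[U]$. The matrix $C$ differs from $K\oplus C[W]$ by a matrix of rank at most $2s$.

Split $C[W]$ into the intersection matrices of prime sub-bouquets. A single twisted loop already has a unitriangular matrix. Every other block contains an untwisted loop or two interlaced twisted loops, and so has a singular principal submatrix. By Lemma 12(c) there are at most $5s$ such blocks, and Theorem 9 applies to each with $\nu=5s+1$. We may therefore take
$$ \rho(s)=2s+5s\,\beta(5s+1). $$

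Conversely, all principal submatrices of $L$ are nonsingular. So the nullity of $(K\oplus L)[A]$ is the number of complete graphs that meet $A$ in an odd number of vertices. The values for $A$ and $A^c$ have constant sum, and adding $R$ changes each by at most $\operatorname{rank}R$. ∎

### 5.3. The triangular block is needed

One might expect a bouquet with few terms to be a low-rank perturbation of a bouquet from Theorem 1. This is false.

**Example 13.** For $t=2a+1\ge3$, consider the orientable bouquet with signed rotation
$$ (1,2,\dots,t,\ \ 2,4,\dots,t-1,\ \ 1,3,\dots,t). $$
Two edges $x<y$ are interlaced unless $x$ is odd and $y$ is even. In particular the bouquet is prime.

Put $R_{xy}=0$ if $x$ is odd and $y$ is even, and $R_{xy}=1$ otherwise. Then $R$ has rank $2$ and $C+R$ is unitriangular, so $n(A)\le2$ for all $A$. Also $n(A)\equiv|A|\pmod2$, because $C$ is alternating. Hence $\varphi$ takes only the values $1$ and $3$, which occur at $\emptyset$ and $\{1,2\}$ respectively. So the bouquet is extremal and its polynomial has exactly two terms.

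Suppose $C=C'+R'$, where $C'$ is the intersection matrix of a one-term bouquet with $p$ positive complete components. Then $C'$ has nullity $p$ and $C$ has nullity $1$, so $p\le1+\operatorname{rank}R'$.

Moreover $C'+\mathrm{Id}$ has rank $p$. On the other hand, rows $2,4,\dots,t-1$ and columns $3,5,\dots,t$ of $C+\mathrm{Id}$ form a nonsingular triangular matrix of order $a$. So $a\le p+\operatorname{rank}R'$. It follows that $\operatorname{rank}R'\ge(a-1)/2$, which is unbounded.

## 6. Concluding remarks

Theorem 5 determines the order of $h(D)$, but we do not claim that the constant $12$ is optimal. Is $h(D)\le s$ always true?

The function $\rho$ in Theorem 11 comes from Ramsey-type arguments, and all its non-linear growth is due to Theorem 9. Can it be taken to be a polynomial? We also do not know whether Theorem 9 extends from intersection matrices to all symmetric binary matrices. The proof of Lemma 12 already applies to them.

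Finally, our theorems give the structure of the two-term bouquets considered in [14], but not an explicit list of them. Example 13 shows that such a list must contain families far in rank from those of Theorem 1.
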